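\documentclass[letterpaper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}{Theorem}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\E}{\mathbf{E}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\GNP}{\mathcal{G}(n,p)}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\PM}{\mathcal{PM}}
\newcommand{\HAM}{\mathcal{HAM}}
\newcommand{\VC}{\mathcal{VC}}
\newcommand{\Small}{\textsc{Small}}

\title{Thresholds for biased games on sparse random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We locate the moment at which the random graph process becomes a win for Maker in the $(1:b)$ Hamiltonicity, perfect matching and $k$-vertex-connectivity games, for every fixed $b\ge2$. With high probability this happens after $\frac{bn}{2}\left(\ln n-\frac12\ln\ln n+c+o(1)\right)$ steps, where $c$ is an explicit constant that depends only on $b$ and on the minimum degree required by the game. For the monotone Avoider-Enforcer versions of these games we prove that the threshold is $np=(b+1)(\ln n+O(\ln\ln n))$, for every $b=b(n)$. Together these results solve a problem of Ferber, Glebov, Krivelevich and Naor, who found the corresponding critical biases up to constant factors and asked for the exact constants.
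\end{abstract}

\section{Introduction}
A positional game is specified by a finite \emph{board} and a family of its subsets. In the $(1:b)$ \emph{Maker-Breaker} game, each round consists of Breaker claiming $b$ free elements of the board and Maker then claiming one. Maker's aim is to own a whole member of the family. In the monotone $(1:b)$ \emph{Avoider-Enforcer} game, introduced in \cite{HKSS}, Avoider claims at least one element per move and Enforcer at least $b$. Enforcer wins if Avoider ends up owning a member of the family. In both games a player who finds too few free elements takes all that remain. Increasing the \emph{bias} $b$ can only help Breaker and Avoider. We call the largest $b$ for which Maker, or Enforcer, wins the \emph{critical bias}.

\subsection{Biased games on graphs}
Our board is the edge set of a graph $G$, and the family consists of the spanning subgraphs that have a given monotone increasing property $\mP$. We write $\mM^b_{\mP}$ for the set of graphs on which Maker wins the $(1:b)$ game. This is again a monotone increasing property. We consider four properties $\mP$: minimum degree at least $k$ (denoted $\delta_k$), $k$-vertex-connectivity ($\VC_k$), having a perfect matching ($\PM$), and Hamiltonicity ($\HAM$). Whenever perfect matchings are discussed, the number of vertices is even.

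\subsection{Random graphs}\label{ss:random}
In $\GNP$ each pair of vertices of $[n]$ is an edge independently with probability $p$. The \emph{random graph process} $\tG=\{G_t\}$ inserts the pairs one at a time in a uniformly random order. The \emph{hitting time} $\tau(\tG;\mP)$ is the least $t$ with $G_t\in\mP$. An event holds \emph{w.h.p.} if its probability tends to $1$ as $n\to\infty$.

For $p=\Theta(\ln n/n)$ the graph $\GNP$ w.h.p. has $n^2p/2+o(n)$ edges, and given that it has $t$ edges it is distributed as $G_t$. So, to prove that w.h.p. $\tau(\tG;\mP)=n\lambda/2+o(n)$, where $\lambda=\Theta(\ln n)$, it suffices to show the following for every fixed $\eta>0$: w.h.p. $\GNP$ has $\mP$ when $np=\lambda+\eta$, and w.h.p. it does not when $np=\lambda-\eta$.

\subsection{Motivation and previous results}
Biased games on graphs go back to Chv\'atal and Erd\H{o}s \cite{CE}. They used their \emph{box game} to show that, on $K_n$, Breaker can isolate a vertex when $b\ge(1+\varepsilon)n/\ln n$. This bound is asymptotically tight for connectivity, by a theorem of Gebauer and Szab\'o \cite{GS}, and for Hamiltonicity, by a theorem of Krivelevich \cite{K}.

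Stojakovi\'c and Szab\'o \cite{SS} moved these games to random boards. For $b=1$ the picture was completed by Ben-Shimon, Ferber, Hefetz and Krivelevich \cite{BFHK}. They proved that w.h.p. the hitting times of $\mM^1_{\VC_k}$, $\mM^1_{\PM}$ and $\mM^1_{\HAM}$ equal those of $\delta_{2k}$, $\delta_2$ and $\delta_4$, respectively. At the other end of the range, Ferber, Glebov, Krivelevich and Naor \cite{FGKN} showed that for $np/\ln n\to\infty$ the critical bias of all three games on $\GNP$ is w.h.p. $(1+o(1))np/\ln n$.

In two cases the bounds of \cite{FGKN} are a constant factor apart. The first is the Maker-Breaker game at $p=\Theta(\ln n/n)$, the range that contains the threshold for every fixed bias. The second is the Avoider-Enforcer game, whose critical bias was shown there to be $\Theta(np/\ln n)$ for $p>70000\ln n/n$. Finding the exact constants in these two cases is posed as an open problem in \cite[Section 5]{FGKN}. A related result is known for a different type of game: Hefetz, Krivelevich and Tan \cite{HKT} proved that the Client-Waiter Hamiltonicity game with fixed bias $b$ has a sharp threshold at $(b+1)\ln n/n$.

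\subsection{Our results}
We settle both cases. In the Maker-Breaker case we obtain the first three terms of the threshold. Fix $b\ge2$ and set
\begin{equation}\label{e:P}
q=1-\frac1b,\qquad P_1=1,\qquad P_{j+1}=\lceil P_j/q\rceil,\qquad \theta_b=\lim_{j\to\infty}q^jP_j .
\end{equation}
The limit exists and is positive, since $0\le q^{j+1}P_{j+1}-q^jP_j<q^{j+1}$. The same sequence occurs in the Josephus problem \cite{OW}. One has $\theta_2=1/2$ and $\theta_3\approx1.08$. For $k\ge1$ define
\[
c_{b,k}=\ln\left(\frac{b}{\theta_b}\sqrt{\frac{b-1}{2\pi}}\;q^{1-k}\left(q^{-kb}-1\right)\right),\qquad
T_{b,k}=\frac{bn}{2}\left(\ln n-\frac12\ln\ln n+c_{b,k}\right).
\]

\begin{mainthm}\label{t:conn}
For all fixed integers $b\ge2$ and $k\ge1$, w.h.p. both $\tau(\tG;\mM^b_{\delta_k})$ and $\tau(\tG;\mM^b_{\VC_k})$ are equal to $T_{b,k}+o(n)$.
\end{mainthm}

\begin{mainthm}\label{t:pm}
For every fixed integer $b\ge2$, w.h.p. $\tau(\tG;\mM^b_{\PM})=T_{b,1}+o(n)$.
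\end{mainthm}

\begin{mainthm}\label{t:ham}
For every fixed integer $b\ge2$, w.h.p. $\tau(\tG;\mM^b_{\HAM})=T_{b,2}+o(n)$.
\end{mainthm}

For example, the winner of the $(1:2)$ Hamiltonicity game on $\GNP$ changes at
\[
np=2\ln n-\ln\ln n+\ln(7200/\pi)+o(1).
\]
For connectivity and for perfect matchings, $7200$ is replaced by $72$. In contrast with the case $b=1$, the minimum degree of the board does not decide these games. What decides them is the number of vertices of degree about $(b-1)\ln n$, of which there are polynomially many.

\begin{mainthm}\label{t:AE}
For every $k\ge1$ there is a constant $K$ such that the following holds for every $b=b(n)\ge1$ in the monotone $(1:b)$ Avoider-Enforcer game on $\GNP$, whoever starts.
\begin{enumerate}
\item[(i)] If $np\ge(b+1)(\ln n+K\ln\ln n)$, then w.h.p. Enforcer can force Avoider's graph to be Hamiltonian and $k$-vertex-connected.
\item[(ii)] If $np\le(b+1)(\ln n-2\ln\ln n)$, then w.h.p. Avoider can keep a vertex isolated in his graph. For fixed $b$ this holds whenever $np\le(b+1)\ln n$.
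\end{enumerate}
\end{mainthm}

Thus the critical Avoider-Enforcer bias is $(1+o(1))np/\ln n$ when $np/\ln n\to\infty$. At $p=c\ln n/n$ we get both critical biases exactly, even when $c$ is an integer. The Maker-Breaker case $b=1$ of the next statement is from \cite{BFHK}.

\begin{maincor}
Let $c>1$ be a constant and let $p=c\ln n/n$. In the Hamiltonicity, perfect matching and $k$-vertex-connectivity games on $\GNP$, w.h.p. Maker wins if and only if $b\le c$, and Enforcer wins if and only if $b<c-1$.
\end{maincor}

Maker's strategy is built on the idea of \cite{BFHK}. He treats the stars of well-separated vertices of small degree as one board, and he quickly builds a very sparse expander on the rest. He then finishes with boosters, which exist by a union bound over all sparse expanders in the random graph.

Three obstacles appear when $b\ge2$. First, pairing no longer protects the stars, so we use a system of potentials that is tight for both players. Second, Breaker can play on both boards in one move, so Maker has to postpone some replies without losing even a constant factor in these potentials. Third, on the second board every edge of Breaker harms two vertices. We handle this by a random rule under which endangered vertices are rarely adjacent. The proof of Theorem \ref{t:AE} is shorter, and in place of boosters it uses the Hamiltonicity theorem of \cite{DMMPS}.

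\subsection{Organization}
Section \ref{s:prelim} collects the tools we need. The two auxiliary games are analyzed in Sections \ref{s:box} and \ref{s:exp}, and Section \ref{s:random} shows that a random graph meets their hypotheses. Theorem \ref{t:conn} is proved in Section \ref{s:conn}, Theorems \ref{t:pm} and \ref{t:ham} in Section \ref{s:ham}, and Theorem \ref{t:AE} in Section \ref{s:AE}. Section \ref{s:remarks} lists what remains open.

\section{Preliminaries}\label{s:prelim}
We use the following standard bounds for $X\sim\Bin(N,p)$ with mean $\mu$ (see \cite{JLR}):
\[
\Pr[X\le\mu-t]\le e^{-t^2/(2\mu)},\qquad \Pr[X\ge t]\le(e\mu/t)^t,\qquad \Pr[X\ge3t]\le e^{-t}\ \text{ if } t\ge\mu .
\]
We also need a lower tail bound for trials that are chosen by an adversary.

\begin{lem}\label{l:trials}
Let $0<\sigma,z<1$. Suppose that at each step $t$ of a random process an integer $j_t\ge0$ is determined by the past, and a trial then succeeds with conditional probability at least $\sigma j_t$. The probability that at some time $\sum j_t\ge N$, while at most $L$ trials have succeeded, is at most $z^{-L}(1-(1-z)\sigma)^N$.
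\end{lem}
\begin{proof}
Let $I_t$ indicate success at step $t$, and put $\beta=1-(1-z)\sigma$. Given the past, the expectation of $z^{I_t}$ is at most $1-(1-z)\sigma j_t\le\beta^{j_t}$. Hence $\prod_{i\le t}z^{I_i}\beta^{-j_i}$ is a non-negative supermartingale that starts at $1$. On the event in question it reaches $z^L\beta^{-N}$, so the maximal inequality gives the bound.
\end{proof}

\subsection{Notation}
For a graph $G$ we write $d_G(v)$ for the degree of $v$, and $d_G(v,T)$ for the number of its neighbors in $T$. The minimum and maximum degrees are $\delta(G)$ and $\Delta(G)$. We write $e_G(T)$ for the number of edges inside $T$, and $e_G(A,B)$ for the number of edges between disjoint sets $A$ and $B$. The set $N_G(X)$ consists of the vertices outside $X$ that have a neighbor in $X$. Throughout, $n$ is large, and we do not round set sizes that are linear in $n$.

\subsection{Basic positional games results}
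We allow Maker to pass. This does not change the winner, as owning extra edges never hurts him. We also allow him to use randomness. If a random strategy reaches a goal with positive probability against every deterministic strategy of Breaker, then Breaker has no strategy that prevents the goal. Since the game is finite and has perfect information, Maker then has a strategy that always reaches it.

For Enforcer we use a criterion of Hefetz, Krivelevich and Szab\'o, whose short proof we recall.

\begin{lem}[\cite{HKS}]\label{l:enforcer}
If $\sum_{A\in\mF}(1+1/b)^{-|A|}<1/e$, then in the monotone $(1:b)$ game Enforcer can force Avoider to claim an element of every $A\in\mF$.
\end{lem}
\begin{proof}
A set with $f$ free elements gets weight $(1+1/b)^{-f}$ if Avoider has not touched it, and weight $0$ otherwise. Let $w(x)$ be the total weight of the sets that contain $x$. In each move Enforcer claims, $b$ times, a free element $x$ of least $w(x)$. Each such claim adds $w(x)/b$ to the total weight and does not decrease $w$ at any free element. Hence Avoider's next element removes at least as much weight as the whole move added. The total weight is therefore below $1/e$ before each move of Enforcer, and below $(1+1/b)^b/e<1$ after it. A set wholly owned by Enforcer would have weight $1$.
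\end{proof}

\subsection{Expanders and boosters}
\begin{defn}
A graph $\Gamma$ is an \emph{$(R,c)$-expander} if $|N_\Gamma(X)|\ge c|X|$ whenever $|X|\le R$. It is \emph{$R$-joined} if it has an edge between every two disjoint sets of at least $R$ vertices. A \emph{booster} of $\Gamma$ is a non-adjacent pair of its vertices whose addition makes $\Gamma$ Hamiltonian or lengthens its longest path.
\end{defn}

\begin{clm}\label{c:conn}
Let $R\ge1$ and let $k$ be a positive integer. An $R$-joined $(R,k)$-expander is $k$-vertex-connected.
\end{clm}
\begin{proof}
Suppose that deleting fewer than $k$ vertices splits the rest into non-empty sets $A,B$ with no edge between them, where $|A|\le|B|$. Expansion rules out $|A|\le R$, and joinedness rules out $|A|>R$.
\end{proof}

The next lemma is a standard consequence of P\'osa's rotations; see \cite[Section 6]{BFHK}.

\begin{lem}\label{l:posa}
A connected non-Hamiltonian $(R,2)$-expander has at least $R^2/2$ boosters.
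\end{lem}

The following theorem is used only in Section \ref{s:AE}.

\begin{thm}[Dragani\'c, Montgomery, Munh\'a Correia, Pokrovskiy and Sudakov \cite{DMMPS}]\label{t:Cexp}
Let $C$ be a sufficiently large constant and let $\Gamma$ be a graph on $n\ge3$ vertices. If $|N_\Gamma(X)|\ge C|X|$ whenever $|X|<n/(2C)$, and $\Gamma$ is $\frac{n}{2C}$-joined, then $\Gamma$ is Hamiltonian.
\end{thm}

\section{A box game with demands}\label{s:box}
In this section the board is a union of disjoint \emph{boxes}, the bias is $b\ge2$, and Maker wants $k$ elements of every box. For $k=1$ this is the box game of \cite{CE} with the players' names exchanged, which was solved by Hamidoune and Las Vergnas \cite{HL}. We need a criterion that covers all $k$ and that survives when Maker must also attend to a second board.

Consider a box of size $d$ in which Maker owns $m\le k$ elements and Breaker owns $m'$. Put
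\[
r=k-m,\qquad a=d-k+1-m',\qquad h=a-(r-1)b .
\]
Thus Maker still needs $r$ elements of the box, Breaker wins by claiming $a$ more, and $a+r-1$ elements are free. The box is \emph{active} if $r>0$, and $h$ is its \emph{height}. The height plays the role of the danger function of \cite{GS}. For $j\ge1$ define
\[
\psi_j=\bigl(rb-(a-j)^+\bigr)^+ ,
\]
where $t^+=\max\{t,0\}$. Let $\Psi_j$ be the sum of $\psi_j$ over the active boxes. Note that $\Psi_j$ is non-decreasing in $j$.

\begin{clm}\label{c:potential}
The following hold for every $j\ge1$.
\begin{enumerate}
\item[(a)] An element claimed by Breaker raises $\Psi_j$ by at most $1$. It raises $\Psi_j$ by exactly $1$ if its box has $\psi_j>0$ and $a>j$.
\item[(b)] An element claimed by Maker lowers $\Psi_j$ by at most $b$. It lowers $\Psi_j$ by exactly $b$ if its box is active and has height at most $j$.
\item[(c)] If all active boxes have height greater than $j$, then $\Psi_j\le q\Psi_{j+1}$. In that case $\Psi_{j+1}<P_{j+1}$ implies $\Psi_j<P_j$.
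\item[(d)] $\Psi_1=0$ if and only if all active boxes have height greater than $b$.
\end{enumerate}
\end{clm}
\begin{proof}
Breaker's element lowers $a$ by one and leaves $r$ unchanged. Maker's element, in an active box, lowers $r$ by one and leaves $a$ unchanged. Also, $h\le j$ implies $\psi_j\ge b$. This gives (a) and (b), and (d) is immediate from the definition.

If $h>j$, then $a>j$ and $\psi_j\le b-1$. If moreover $\psi_j>0$, then $\psi_{j+1}=\psi_j+1$, and so $\psi_j\le q\psi_{j+1}$. Finally, $q(P_{j+1}-1)<P_j$ by \eqref{e:P}. This proves (c).
\end{proof}

\begin{lem}\label{l:boxBreaker}
If Breaker is to move and $\Psi_j\ge P_j$ for some $j\ge1$, then he can prevent Maker from getting $k$ elements of some box.
\end{lem}
\begin{proof}
Take the least such $j$. If $j=1$, then some active box has $a\le rb$. Breaker plays only in this box and wins within $r$ moves, before Maker's $r$th reply.

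Let $j\ge2$. Let $\ell$ be the number of boxes with $\psi_j>0$, and let $D$ be the sum of $(a-j)^+$ over these boxes. If $D<b$, then $\Psi_j\ge b\ell-D>b(\ell-1)$, so $\ell\le\lceil\Psi_j/b\rceil$. It follows that
\[
\Psi_{j-1}\ge\Psi_j-\ell\ge\lfloor q\Psi_j\rfloor\ge\lfloor qP_j\rfloor\ge P_{j-1},
\]
contrary to the choice of $j$. Hence $D\ge b$. By Claim \ref{c:potential}(a), Breaker can raise $\Psi_j$ by $b$. By part (b), we have $\Psi_j\ge P_j$ again after Maker's reply. The board is finite, so the case $j=1$ is eventually reached.
\end{proof}

We now add a \emph{queue}, which will hold Breaker's unanswered edges on the second board. Its length $y$ is initially $0$. In each move Breaker makes at most $b$ steps, each of which claims an element of a box or increases $y$ by one. Maker either claims an element of a box or \emph{serves the queue}, which replaces $y$ by $(y-b)^+$. Given an integer $J\ge1$, he uses the following rule.

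\begin{quote}
\textbf{Rule $J$.} Serve the queue if no box is active, or if $y\ge b$ and all active boxes have height at least $J$. Otherwise claim an element of an active box of minimum height.
\end{quote}

\begin{lem}\label{l:boxMaker}
For every $0<\theta<\theta_b$ there are constants $J$ and $Q$ with the following property. Suppose that initially $\Psi_J=0$ and $\Psi_j\le\theta q^{-j}$ for all $j\ge1$. If Maker follows Rule $J$, then at each of his turns every active box has a free element, and $y$ never exceeds $Q$. This remains true if the queue is emptied at arbitrary times between rounds.
\end{lem}
\begin{proof}
Put $Q_j=\theta q^{-j}+b^2$, so that $qQ_{j+1}+b=Q_j$. Since $\theta<\theta_b$, we can choose $J$ with $Q_J<P_J$. Let $Q=Q_J+b$. We show that before every move of Breaker
\begin{equation}\label{e:inv}
\Psi_j<P_j\quad(1\le j\le J),\qquad\qquad \Psi_j+y\le Q_j\quad(j\ge J).
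\end{equation}
These inequalities hold initially, and emptying the queue preserves them. Suppose that they hold before some round. Breaker's move raises each left-hand side by at most $b$, so $y\le Q$ after it. As $\Psi_1$ was $0$, Claim \ref{c:potential}(d) shows that the minimum height $\mu$ of an active box is now at least $1$. In particular every active box has $a\ge1$, and hence has a free element.

If no box is active, then all $\Psi_j$ vanish and the round does not increase $y$, so \eqref{e:inv} persists. Otherwise all active boxes still have height at least $\mu$ after Maker's move, and Claim \ref{c:potential}(c) then applies to every $j<\mu$. There are three cases.

\emph{Case 1: $\mu<J$.} Maker's move lowers $\Psi_j$ by $b$ for all $j\ge\mu$. This restores all the inequalities with $j\ge\mu$. Those with $j<\mu$ follow from part (c) by downward induction.

\emph{Case 2: $\mu\ge J$ and $y\ge b$.} Maker lowers $y$ by $b$, which restores the second group of inequalities. In particular $\Psi_J\le Q_J<P_J$, and the first group follows from part (c).

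\emph{Case 3: $\mu\ge J$ and $y<b$.} Maker's move restores the second group for $j\ge\mu$. For $J\le j<\mu$, downward induction gives
\[
\Psi_j+y\le q\Psi_{j+1}+b\le qQ_{j+1}+b=Q_j .
\]
The first group follows as in Case 2.
\end{proof}

\section{An expander game on pseudo-random graphs}\label{s:exp}
We now turn to the second board, where Maker moves only when he serves the queue. The \emph{$Q$-delayed game} on a graph $H$ is played as follows. Between Maker's turns, Breaker claims free edges of $H$ and appends them to a queue. His only restriction is that the queue never holds more than $Q$ edges. At each of Maker's turns the $b$ oldest edges leave the queue, or all of them if there are fewer than $b$. We call these edges the \emph{batch} of the turn. Maker then claims at most one edge.

We consider graphs $H$ with between $n/2$ and $n$ vertices that satisfy the following conditions.
\begin{enumerate}
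\item[\textbf{(Q1)}] $\Delta(H)\le3b\ln n$.
\item[\textbf{(Q2)}] $\sum_{v\in V(H)}q^{d_H(v)}\le n^{-\gamma}$.
\item[\textbf{(Q3)}] $e_H(T)\le3b|T|\max\{1,\sqrt{|T|/n}\,\ln n\}$ for every $T\subseteq V(H)$.
\end{enumerate}

\begin{thm}\label{t:exp}
For all integers $b\ge2$, $\kappa\ge1$ and every $\gamma>0$ there are constants $K$ and $\alpha>0$ such that the following holds for every constant $Q$. If $H$ satisfies \textbf{Q1}--\textbf{Q3}, then Maker has a random strategy in the $Q$-delayed game which, against any strategy of Breaker, w.h.p. builds a spanning $(\alpha n,\kappa)$-expander within $Kn$ turns.
\end{thm}

We describe the strategy first, and then prove the theorem in two lemmas. Put $K=8b(\kappa+1)$ and $q_\varepsilon=1-(1-\varepsilon)^2/b$. Since $q_\varepsilon$ decreases to $q$ as $\varepsilon\to0$, we can fix $0<\varepsilon<1/2$, depending only on $b$ and $\gamma$, such that
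\begin{equation}\label{e:eps}
(q_\varepsilon/q)^{3b\ln n}\,q^{-3\varepsilon\ln n}\le n^{\gamma/2}.
\end{equation}

Every vertex will \emph{pick} $K$ of its edges, and it is \emph{open} until it has done so. At a given turn, the \emph{load} of a vertex is the number of its edges that belonged to earlier batches. A vertex is \emph{hot} if it is open and its load is at least $\varepsilon\ln n$. While there are open vertices, Maker plays each turn as follows.
\begin{enumerate}
\item He selects at most one edge of the batch, each edge having probability $1/b$.
\item He selects an endpoint of this edge. If exactly one endpoint is hot, it is selected with probability $1-\varepsilon$. Otherwise each endpoint has probability $1/2$.
\item If an open vertex was selected, he calls it $v$. If not, he lets $v$ be any open vertex.
\item The vertex $v$ picks one of its edges, uniformly among those that Breaker does not own and that $v$ has not picked before. Maker claims this edge, or passes if he owns it already. If there are fewer than $\frac\varepsilon2\ln n$ edges to choose from, he \emph{forfeits} instead.
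\end{enumerate}
Unless Maker forfeits, this takes $K|V(H)|$ turns. The random pick in Step 4 is taken from \cite{K}. Replying at a uniformly random endpoint of the opponent's edge is a heuristic of Szab\'o for the degree game (see \cite{CCY}). Here a uniform choice would lose a factor of two, which is why Step 2 favors hot vertices.

\begin{lem}\label{l:noforfeit}
W.h.p. Maker does not forfeit.
\end{lem}
\begin{proof}
Let $D=\lceil8b/\varepsilon^2\rceil$. We first show that w.h.p. no vertex has $D$ neighbors each of which is hot at some time. Fix a set $A$ of $D$ vertices. Let $j_t$ be the number of edges in batch $t$ that have an open endpoint in $A$. Call turn $t$ a success if an open vertex of $A$ is selected in Step 2. This has conditional probability at least $\varepsilon j_t/b$, and there are at most $KD$ successes in total. If every vertex of $A$ is hot at some time, then $\sum j_t\ge\frac12D\varepsilon\ln n$. By Lemma \ref{l:trials} with $z=1/2$, this has probability at most
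\[
2^{KD}\exp\left(-\frac{\varepsilon^2D\ln n}{4b}\right)=O(n^{-2}).
\]
By \textbf{Q1}, at most $n(3b\ln n)^D$ sets $A$ have a common neighbor, so the assertion follows. Assume from now on that it holds.

Fix a vertex $v$. Now let $j_t$ be the number of edges $vu$ in batch $t$ for which $v$ is hot and $u$ is not. Call turn $t$ a success if $v$ is open and is selected in Step 2. This has conditional probability at least $(1-\varepsilon)j_t/b$.

Suppose that Maker forfeits at $v$. At that turn the load of $v$ is at least
\[
d_H(v)-K-Q-\tfrac\varepsilon2\ln n\ge d_H(v)-\varepsilon\ln n .
\]
The vertex $v$ has been open throughout. So at most $\varepsilon\ln n+b$ of these edges left the queue at turns when $v$ was not hot. Fewer than $D$ of them left it when their other endpoint was hot. Hence the earlier turns have $\sum j_t\ge d_H(v)-3\varepsilon\ln n$, and fewer than $K$ of them are successes. We apply Lemma \ref{l:trials} with $z=\varepsilon$ and sum over $v$. By \textbf{Q1}, \textbf{Q2} and \eqref{e:eps}, the probability that this happens for some $v$ is at most
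\[
\varepsilon^{-K}\sum_v q_\varepsilon^{\,d_H(v)-3\varepsilon\ln n}\le\varepsilon^{-K}n^{\gamma/2}\sum_vq^{d_H(v)}=o(1).\qedhere
\]
\end{proof}

\begin{lem}\label{l:expands}
Let $\alpha>0$ satisfy $12b(\kappa+1)\bigl((\kappa+1)\alpha\bigr)^{1/4}\le\varepsilon$. W.h.p. either Maker forfeits or his final graph is an $(\alpha n,\kappa)$-expander.
\end{lem}
\begin{proof}
Suppose that Maker completes all picks and that a set $X$ of size $s\le\alpha n$ fails to expand. Then all edges picked by vertices of $X$ lie inside some set $T\supseteq X$ of size $t=(\kappa+1)s$. Write $u=t/n$. The set $T$ spans at least $Ks/2=4bt$ edges. So \textbf{Q3} forces $u>\ln^{-2}n$, and it gives $e_H(T)\le3bt\sqrt u\ln n$.

Fix such sets $X$ and $T$. Given the past, a pick of $v$ falls inside $T$ with probability at most $d_H(v,T)/(\frac\varepsilon2\ln n)$. By the inequality of arithmetic and geometric means, the probability that all $Ks$ picks of $X$ are made and fall inside $T$ is at most
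\[
\prod_{v\in X}\left(\frac{2d_H(v,T)}{\varepsilon\ln n}\right)^K
\le\left(\frac{4e_H(T)}{\varepsilon s\ln n}\right)^{Ks}
\le\left(\frac{12b(\kappa+1)\sqrt u}{\varepsilon}\right)^{Ks}
\le u^{Ks/4}\le u^{4t}.
\]
For each $t$ there are at most $\binom nt2^t\le(2e/u)^t$ pairs $(X,T)$. The choice of $\alpha$ gives $2eu^3\le1/2$, so the total probability is at most $\sum_{t>n/\ln^2n}2^{-t}=o(1)$.
\end{proof}

Lemmas \ref{l:noforfeit} and \ref{l:expands} together prove Theorem \ref{t:exp}.

\section{Properties of random graphs}\label{s:random}
Throughout this section $b\ge2$ is fixed and $G\sim\GNP$, where
\[
b\ln n-O(\ln\ln n)\le np\le b\ln n .
\]

\begin{clm}\label{c:degrees}
W.h.p. $0.1\ln n\le\delta(G)\le\Delta(G)\le3b\ln n$.
\end{clm}
\begin{proof}
A given vertex has degree at least $3b\ln n$ with probability at most $n^{-b}$. It has degree at most $s=0.1\ln n$ with probability at most $(1+o(1))e^{-np}(enp/s)^s\le n^{-b+0.1\ln(10eb)+o(1)}$. For $b\ge2$ both bounds are $o(1/n)$.
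\end{proof}

Call a vertex \emph{low} if its degree is at most $(b-\frac12)\ln n$. Unlike the vertices of small degree in \cite{BFHK}, low vertices are too numerous to be pairwise far apart. We let $\Small$ be the set of low vertices that have no other low vertex within distance $4$ and that lie on no cycle of length at most $4$. The next claim shows that the remaining vertices can be left to the expander game.

\begin{clm}\label{c:weight}
There is $\gamma=\gamma(b)>0$ such that w.h.p. $\sum_{v\notin\Small}q^{d_G(v)}\le n^{-2\gamma}$.
\end{clm}
\begin{proof}
By convexity, $\ln(1/q)=\int_{b-1}^b\frac{dt}{t}>1/(b-\frac12)$. So the vertices that are not low contribute at most $nq^{(b-1/2)\ln n}$, which is a fixed negative power of $n$.

Let $Y\sim\Bin(n-5,p)$. Then $\E q^Y=(1-p/b)^{n-5}=n^{-1+o(1)}$, and $\Pr[Y\le(b-\frac12)\ln n]\le n^{-1/(8b)+o(1)}$. A low vertex outside $\Small$ is joined to another low vertex by a path of length $\ell\le4$, or it lies on a cycle of length $\ell\le4$. We sum over the possible paths and cycles, and in the degrees we count only edges to vertices outside the path or cycle. The expected contribution of these vertices is then at most
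\[
\sum_{\ell=1}^4n^{\ell+1}p^\ell\cdot n^{-1+o(1)}\cdot n^{-1/(8b)+o(1)}+\sum_{\ell=3}^4(np)^\ell\, n^{-1+o(1)}=n^{-1/(8b)+o(1)}.
\]
Markov's inequality completes the proof.
\end{proof}

\begin{lem}\label{l:profile}
Let $np=b(\ln n-\frac12\ln\ln n+x)$ for a constant $x$, and fix $k\ge1$. Take the stars of the vertices of $\Small$ as boxes with demand $k$. Then w.h.p. the initial potentials satisfy
\[
\sup_{j\ge1}q^j\Psi_j=\theta_b\,e^{c_{b,k}-x}+o(1).
\]
\end{lem}
\begin{proof}
Write $\lambda=np$, and let $Z_s$ be the number of vertices of degree at most $s$. Uniformly for $s\le3b\ln n$,
\[
q^s\,n\Pr[d_G(v)=s]=(1+o(1))\,ne^{-\lambda/b}\cdot\frac{e^{-q\lambda}(q\lambda)^s}{s!}.
\]
Here $ne^{-\lambda/b}=e^{-x}\sqrt{\ln n}$. The last factor is a Poisson probability with mean $q\lambda\sim(b-1)\ln n$. By Stirling's formula it is at most $(1+o(1))/\sqrt{2\pi(b-1)\ln n}$, with asymptotic equality when $s=q\lambda+O(1)$. Put $\zeta=be^{-x}/\sqrt{2\pi(b-1)}$. Since $\sum_{i\ge0}q^i=b$, we get $q^s\E Z_s\le\zeta+o(1)$ uniformly in this range, with equality when $s=q\lambda+O(1)$.

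For distinct vertices $u$ and $v$,
\[
\Pr[d_G(u)\le s,\ d_G(v)\le s]\le\Pr[\Bin(n-2,p)\le s]^2\le(1-p)^{-2}\Pr[d_G(v)\le s]^2 .
\]
Hence $\mathrm{Var}\,Z_s\le\E Z_s+3p(\E Z_s)^2$, and so $\mathrm{Var}(q^sZ_s)=O(q^s+p)$. By Chebyshev's inequality and a union bound, w.h.p. $q^s|Z_s-\E Z_s|\le1/\ln n$ for all $s$ with $0.1\ln n\le s\le3b\ln n$. For smaller $s$ we have $Z_s=0$ by Claim \ref{c:degrees}. For larger $s$ we have $q^sZ_s\le n^{-2}$.

Let $Z'_s$ count the vertices of $\Small$ of degree at most $s$. Claim \ref{c:weight} gives $0\le q^s(Z_s-Z'_s)\le n^{-2\gamma}$. Therefore w.h.p. $q^sZ'_s\le\zeta+o(1)$ for all $s$, with equality when $s=q\lambda+O(1)$.

Initially a box of size $d$ has $r=k$ and $a=d-k+1$. Its $\psi_j$ is then the number of $i\in\{0,\dots,kb-1\}$ with $a\le j+i$. Thus
\[
q^j\Psi_j=q^j\sum_{i=0}^{kb-1}Z'_{j+i+k-1}\le\zeta q^{1-k}(b-1)(q^{-kb}-1)+o(1)=\theta_be^{c_{b,k}-x}+o(1),
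\]
with equality for $j=\lfloor q\lambda\rfloor$.
\end{proof}

\begin{clm}\label{c:edges}
Fix $\alpha>0$. W.h.p. $G$ satisfies \textbf{Q3}, and $e_G(A,B)\ge\alpha^2n^2p/2$ for all disjoint sets $A,B$ of size $\alpha n$.
\end{clm}
\begin{proof}
Let $|T|=t=un$ and $w=3b\max\{1,\sqrt u\ln n\}$, so that $w\ge6$. Then
\[
\Pr[e_G(T)\ge wt]\le\left(\frac{etp}{2w}\right)^{wt}\le\left(\frac{\sqrt u}{2}\right)^{6t}.
\]
There are at most $(e/u)^t$ sets of size $t$, and $\sum_{t=1}^n\bigl(e(t/n)^2/64\bigr)^t=o(1)$. The second assertion fails with probability at most $4^n\exp(-\alpha^2n^2p/8)=o(1)$.
\end{proof}

The last lemma is the union bound over sparse expanders from \cite[Section 6]{BFHK}, adapted to our parameters. The subgraph $\Gamma$ in it need not be spanning.

\begin{lem}\label{l:boosters}
Fix $\alpha>0$. W.h.p. every connected non-Hamiltonian $(\alpha n,2)$-expander $\Gamma\subseteq G$ with at most $n\ln\ln n$ edges has at least $\alpha^2n^2p/4$ boosters in $E(G)$.
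\end{lem}
\begin{proof}
Such a graph has no isolated vertices, so it is determined by its edge set. Fix a candidate $\Gamma$ with $m$ edges. It lies in $G$ with probability $p^m$. By Lemma \ref{l:posa} it has at least $\alpha^2n^2/2$ boosters, and these appear in $G$ independently of the edges of $\Gamma$. So the lemma fails with probability at most
\[
\sum_{m\le n\ln\ln n}\binom{\binom n2}{m}p^m\,e^{-\alpha^2n^2p/16}\le\exp\left(O\bigl(n(\ln\ln n)^2\bigr)-\Omega(n\ln n)\right)=o(1).\qedhere
\]
\end{proof}

\section{Hitting time of the $k$-vertex-connectivity game}\label{s:conn}
In this section and the next, $b\ge2$ and $k\ge1$ are fixed, and $G\sim\GNP$ with $np=b(\ln n-\frac12\ln\ln n+x)$ for a constant $x$. Let $H=G-\Small$. The set $\Small$ is independent, so $E(G)$ is the disjoint union of $E(H)$ and the stars of the vertices of $\Small$. These stars are our boxes.

Breaker plays a box game on disjoint stars, as he does in \cite{CE,FGKN}.

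\begin{prop}\label{p:breaker}
If $x<c_{b,k}$, then w.h.p. $G\notin\mM^b_{\delta_k}$.
\end{prop}
\begin{proof}
By Lemma \ref{l:profile}, w.h.p. some $j$ satisfies $q^j\Psi_j>\theta_b\ge q^jP_j$. Now apply Lemma \ref{l:boxBreaker}.
\end{proof}

\begin{prop}\label{p:maker}
Let $x>c_{b,k}$ and $\kappa=\max\{k,3\}$. There is a constant $\alpha>0$ such that w.h.p. Maker can build, in $O(n)$ moves, a graph that consists of
\begin{enumerate}
\item[(a)] exactly $k$ edges at every vertex of $\Small$, and
\item[(b)] a spanning subgraph $\Gamma'$ of $H$ that is an $\alpha n$-joined $(\alpha n,\kappa)$-expander.
\end{enumerate}
\end{prop}
\begin{proof}
Take $\gamma$ from Claim \ref{c:weight}, and take $K$ and $\alpha$ from Theorem \ref{t:exp}. Assume that $G$ has the properties established in Section \ref{s:random}. Every vertex has at most one neighbor in $\Small$, and $G$ has no isolated vertex. Hence $|V(H)|\ge n/2$, and $d_H(v)\ge d_G(v)-1$ for all $v\in V(H)$. By Claims \ref{c:degrees}, \ref{c:weight} and \ref{c:edges}, the graph $H$ satisfies \textbf{Q1}--\textbf{Q3}.

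Fix $\theta$ with $\theta_be^{c_{b,k}-x}<\theta<\theta_b$, and take $J$ and $Q$ from Lemma \ref{l:boxMaker}. By Lemma \ref{l:profile}, initially $\Psi_j\le\theta q^{-j}$ for all $j$. Also $\Psi_J=0$, since every box has at least $0.1\ln n$ elements.

In the first phase Maker appends each of Breaker's edges in $H$ to the queue and follows Rule $J$. Whenever he serves the queue, he plays one turn of the strategy of Theorem \ref{t:exp}. Once that strategy has ended, he empties the queue and stops filling it. The phase ends when the strategy has ended and no box is active.

By Lemma \ref{l:boxMaker}, Maker can always make the required moves in the boxes, and the play on $H$ is a $Q$-delayed game. So w.h.p., with respect to Maker's random choices, the phase yields (a) and a spanning $(\alpha n,\kappa)$-expander in $H$. Every move is either a pick or a move in an active box, so the phase takes at most $(K+k)n$ moves.

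In the second phase Maker makes $K'n$ moves, where $K'$ is a large constant. In each of them he chooses a uniformly random edge of $H$ not owned by Breaker, and he claims it unless it is his already. Throughout this phase Breaker owns $O(n)$ edges. Fix disjoint sets $A,B\subseteq V(H)$ of size $\alpha n$. By Claims \ref{c:degrees} and \ref{c:edges}, each chosen edge joins $A$ to $B$ with conditional probability at least
\[
\frac{\alpha^2n^2p/2-O(n)}{\frac32bn\ln n}\ge\frac{\alpha^2}{4}.
\]
Take $K'=\lceil8/\alpha^2\rceil$. The probability that some pair $A,B$ is missed is then at most $4^ne^{-2n}=o(1)$.

This random strategy succeeds with positive probability against every strategy of Breaker. Hence Maker has a strategy that always succeeds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:conn}]
Let $x>c_{b,k}$ and apply Proposition \ref{p:maker}. By Claim \ref{c:conn}, the graph $\Gamma'$ is $k$-vertex-connected. Each vertex of $\Small$ is joined by Maker's edges to $k$ vertices of $\Gamma'$, so his whole graph is $k$-vertex-connected as well. For $x<c_{b,k}$, Proposition \ref{p:breaker} shows that he cannot even reach minimum degree $k$. As $\VC_k\subseteq\delta_k$, the theorem follows by Section \ref{ss:random}.
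\end{proof}

\section{Hitting time of the Hamiltonicity and perfect matching games}\label{s:ham}
Both games end in the same way.

\begin{clm}\label{c:finish}
Suppose that $G$ satisfies the conclusion of Lemma \ref{l:boosters}. Suppose also that, after $O(n)$ rounds, Maker's graph induces a connected $(\alpha n,2)$-expander on a set $W$. Then he can claim a cycle with vertex set $W$ within $n$ further moves.
\end{clm}
\begin{proof}
During the next $n$ rounds each player owns $O(n)$ edges, and Maker's graph on $W$ remains a connected $(\alpha n,2)$-expander. As long as it is not Hamiltonian, it has $\Omega(n\ln n)$ boosters in $G$. One of them is therefore free, and Maker claims it. The longest path can be lengthened fewer than $n$ times, so the graph becomes Hamiltonian.
\end{proof}

The lower bounds in Theorems \ref{t:pm} and \ref{t:ham} follow from Theorem \ref{t:conn}, because $\PM\subseteq\delta_1$ and $\HAM\subseteq\delta_2$. It remains to prove the upper bounds.

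\begin{proof}[Proof of Theorem \ref{t:pm}]
Let $x>c_{b,1}$ and apply Proposition \ref{p:maker} with $k=1$. Maker's edges at $\Small$ form a matching between $\Small$ and a set $T\subseteq V(H)$. Put $W=V(H)\setminus T$, and note that $|W|$ is even. No vertex of $W$ has two neighbors in $T$, since two vertices of $\Small$ would then be within distance $4$. As $\Gamma'$ is an $(\alpha n,3)$-expander, $\Gamma'[W]$ is an $(\alpha n,2)$-expander. It is also $\alpha n$-joined, and hence connected. By Claim \ref{c:finish}, Maker gets a cycle with vertex set $W$. Alternate edges of this cycle complete his perfect matching.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:ham}]
Let $x>c_{b,2}$, apply Proposition \ref{p:maker} with $k=2$, and let $\Gamma$ be Maker's graph. It is connected. We check, as in \cite[Section 2.3]{BFHK}, that it is an $(\alpha n,2)$-expander.

Let $|X|\le\alpha n$, and put $X_1=X\cap\Small$ and $X_2=X\setminus\Small$. The set $N_\Gamma(X_1)$ consists of $2|X_1|$ vertices of $H$. For each $v\in X_2$, at most one of these lies in $\{v\}\cup N_{\Gamma'}(v)$. Indeed, two of them would give a path of length at most $4$ between two vertices of $\Small$, or a cycle of length at most $4$ through one. Consequently
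\[
|N_\Gamma(X)|\ge|N_{\Gamma'}(X_2)|+2|X_1|-|X_2|\ge2|X| .
\]
Claim \ref{c:finish} with $W=V(G)$ now gives Maker a Hamilton cycle.
\end{proof}

\section{Threshold of the Avoider-Enforcer games}\label{s:AE}
In this section $b=b(n)\ge1$ is arbitrary, $\rho=b/(b+1)$, and $G\sim\GNP$.

Enforcer applies Lemma \ref{l:enforcer} to a family of cuts. Following an idea of Krivelevich and Szab\'o \cite{KS}, we keep the family small by recording neighborhoods only up to a coarse partition.

\begin{proof}[Proof of Theorem \ref{t:AE}(i)]
Let $C\ge\max\{k,2\}$ be an integer for which Theorem \ref{t:Cexp} holds. Put $K=C+1$ and $\Lambda=\ln n+K\ln\ln n$. For disjoint sets $X$ and $Y$,
\[
\E\rho^{e_G(X,Y)}=\left(1-\frac p{b+1}\right)^{|X||Y|}\le e^{-|X||Y|\Lambda/n}.
\]
For each pair $(X,Y)$ of the following three kinds, we put the set of edges of $G$ between $X$ and $Y$ into $\mF$. For each kind we bound the expected sum of $\rho^{e_G(X,Y)}$.

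\emph{Small sets.} For each $1\le s\le n/(C\ln n)$, fix a partition of $[n]$ into $\ell=\lceil Cs\ln n\rceil$ parts, each of size at most $2n/\ell$. Take $|X|=s$, and let $Y$ be the complement of the union of $X$ and any $Cs$ parts. Then $|Y|\ge(1-3/\ln n)n$. The expected sum is at most
\[
\sum_{s\ge1}\left(n(3\ln n)^Ce^{4-\Lambda}\right)^s=o(1).
\]

\emph{Medium sets.} For $n/(C\ln n)<s<n/(2C)$, take $|X|=s$, and let $Y$ be the complement of the union of $X$ and any $Cs$ vertices. Then $|Y|\ge n/4$. The expected sum is at most $\sum_{s\ge1}\bigl((eC\ln n)^{C+1}n^{-1/4}\bigr)^s=o(1)$.

\emph{Large sets.} Take all disjoint $X,Y$ of size $\lceil n/(2C)\rceil$. The expected sum is at most $4^ne^{-n\Lambda/(4C^2)}=o(1)$.

By Markov's inequality and Lemma \ref{l:enforcer}, w.h.p. Enforcer can force Avoider's graph $\Gamma$ to have an edge between $X$ and $Y$ for all these pairs. If a set $X$ with $|X|<n/(2C)$ had $|N_\Gamma(X)|<C|X|$, then some pair $(X,Y)$ of the first two kinds would have $Y\cap N_\Gamma(X)=\emptyset$, which is impossible. The third kind shows that $\Gamma$ is $\frac n{2C}$-joined. So $\Gamma$ is Hamiltonian by Theorem \ref{t:Cexp}, and it is $k$-vertex-connected by the argument of Claim \ref{c:conn}.
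\end{proof}

Avoider uses the same weights in the opposite direction.

\begin{lem}\label{l:avoider}
Let $U$ be a set of vertices of a graph $G$, and let $\Phi=\sum_{v\in U}\rho^{d_G(v)}$. Avoider can keep a vertex isolated in each of the following two cases:
\begin{enumerate}
\item[(a)] $U$ is independent and $\Phi>\rho$;
\item[(b)] $\Delta(G[U])\le b$ and $\Phi\ge2$.
\end{enumerate}
\end{lem}
\begin{proof}
Avoider gradually shrinks $U$, and he never owns an edge that meets the current set $U$. Let $f(v)$ be the number of free edges at $v$, and let $\Phi=\sum_{v\in U}\rho^{f(v)}$ during the game. He maintains the assumed lower bound on $\Phi$ at the start of each of his turns. An opening move by Enforcer can only increase $\Phi$.

If some $v\in U$ has $f(v)=0$, then Avoider has won. Otherwise $|U|\ge2$ in case (a), and $|U|\ge3$ in case (b). Let $v\in U$ maximize $f$.

Suppose that $f(v)\le b$. In both cases a free edge at $v$ misses some $u\in U$. Avoider claims all free edges that miss $u$. Enforcer must then take the remaining $f(u)\le b$ edges, and $u$ stays isolated.

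Suppose that $f(v)>b$. Then some free edge at $v$ misses $U\setminus\{v\}$. Avoider removes $v$ from $U$ and claims all free edges that miss the new set $U$. This lowers $\Phi$ by $w=\rho^{f(v)}$, and every remaining term of $\Phi$ is at least $w$. If Enforcer now takes all free edges, Avoider wins. Otherwise Enforcer takes at least $b$ edges. Each of them meets $U$ and so raises $\Phi$ by at least $(1/\rho-1)w=w/b$. Thus the bound on $\Phi$ is restored.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:AE}(ii)]
The hypotheses of Lemma \ref{l:avoider} are preserved when edges are deleted. So in each of the two assertions we may take the largest permitted $p\le1$. Let $S=\sum_{v\in[n]}\rho^{d_G(v)}$, so that $\E S=n(1-\frac p{b+1})^{n-1}$.

We claim that w.h.p. $S=(1+o(1))\E S$. This is trivial if $p=1$. Otherwise $np/(b+1)=(1+o(1))\ln n$ and $\E S\ge1-o(1)$. As $1-\rho^2\ge\frac{3}{2(b+1)}$, we have $\sum_v\E\rho^{2d_G(v)}\le n^{-1/2+o(1)}$. For $u\ne v$, ignoring the pair $uv$ gives
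\[
\E\rho^{d_G(u)+d_G(v)}\le\left(1-\frac p{b+1}\right)^{2n-4}=(1+o(1))\left(\E\rho^{d_G(v)}\right)^2 .
\]
The claim follows from Chebyshev's inequality.

In the first assertion $\E S\ge(1-o(1))\ln^2n$, and w.h.p. $\Delta(G)\le3(b+1)\ln n$. Partition $[n]$ into $t=\lceil3\ln n\rceil+1$ classes so that as few edges as possible lie inside classes. Every vertex then has at most $\Delta(G)/t<b+1$ neighbors in its own class. Some class has weight at least $S/t\ge2$, and Lemma \ref{l:avoider}(b) applies to it.

In the second assertion $b$ is fixed and $np=(b+1)\ln n$, so w.h.p. $S=1+o(1)$. Apply Claim \ref{c:weight} with $b+1$ in place of $b$, which turns $q$ into $\rho$. It shows that the independent set $\Small$ has weight $1-o(1)>\rho$. So Lemma \ref{l:avoider}(a) applies.
\end{proof}

\section{Remarks on possible generalizations}\label{s:remarks}
Theorems \ref{t:conn} and \ref{t:ham} show that the hitting times of $\mM^b_{\HAM}$ and $\mM^b_{\delta_2}$ differ by $o(n)$. We have not proved that they coincide, as they do for $b=1$. Our argument gives up a vanishing fraction of the potential in two places: in running the queue, and at low vertices that are close to each other. An exact result would have to avoid both losses.

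We also leave open the lower order terms of the Maker-Breaker threshold when $b$ grows with $n$, and the true size of the error term in Theorem \ref{t:AE}.

\begin{thebibliography}{99}

\bibitem{BFHK}
S.~Ben-Shimon, A.~Ferber, D.~Hefetz, and M.~Krivelevich.
\newblock Hitting time results for Maker-Breaker games.
\newblock {\em Random Structures and Algorithms}, 41:23--46, 2012.

\bibitem{CCY}
K.~Chen, X.~Chen, and H.~Yang.
\newblock A one-third bound for the Maker--Breaker degree game.
\newblock arXiv:2608.20644, 2026.

\bibitem{CE}
V.~Chv\'atal and P.~Erd\H{o}s.
\newblock Biased positional games.
\newblock {\em Annals of Discrete Mathematics}, 2:221--229, 1978.

\bibitem{DMMPS}
N.~Dragani\'c, R.~Montgomery, D.~Munh\'a Correia, A.~Pokrovskiy, and B.~Sudakov.
\newblock Hamiltonicity of expanders: optimal bounds and applications.
\newblock arXiv:2402.06603, 2024.

\bibitem{FGKN}
A.~Ferber, R.~Glebov, M.~Krivelevich, and A.~Naor.
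\newblock Biased games on random boards.
\newblock {\em Random Structures and Algorithms}, 46:651--676, 2015. arXiv:1210.7618.

\bibitem{GS}
H.~Gebauer and T.~Szab\'o.
\newblock Asymptotic random graph intuition for the biased connectivity game.
\newblock {\em Random Structures and Algorithms}, 35:431--443, 2009.

\bibitem{HL}
Y.~O. Hamidoune and M.~Las Vergnas.
\newblock A solution to the box game.
\newblock {\em Discrete Mathematics}, 65:157--171, 1987.

\bibitem{HKSS}
D.~Hefetz, M.~Krivelevich, M.~Stojakovi\'c, and T.~Szab\'o.
\newblock Avoider-Enforcer: the rules of the game.
\newblock {\em Journal of Combinatorial Theory, Series A}, 117:152--163, 2010.

\bibitem{HKS}
D.~Hefetz, M.~Krivelevich, and T.~Szab\'o.
\newblock Avoider-Enforcer games.
\newblock {\em Journal of Combinatorial Theory, Series A}, 114:840--853, 2007.

\bibitem{HKT}
D.~Hefetz, M.~Krivelevich, and W.~E. Tan.
\newblock Waiter-Client and Client-Waiter Hamiltonicity games on random graphs.
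\newblock {\em European Journal of Combinatorics}, 63:26--43, 2017.

\bibitem{JLR}
S.~Janson, T.~{\L}uczak, and A.~Ruci\'nski.
\newblock {\em Random Graphs}.
\newblock John Wiley \& Sons, 2000.

\bibitem{K}
M.~Krivelevich.
\newblock The critical bias for the Hamiltonicity game is $(1+o(1))n/\ln n$.
\newblock {\em Journal of the American Mathematical Society}, 24:125--131, 2011.

\bibitem{KS}
M.~Krivelevich and T.~Szab\'o.
\newblock Biased positional games and small hypergraphs with large covers.
\newblock {\em The Electronic Journal of Combinatorics}, 15:R70, 2008.

\bibitem{OW}
A.~M. Odlyzko and H.~S. Wilf.
\newblock Functional iteration and the Josephus problem.
\newblock {\em Glasgow Mathematical Journal}, 33:235--240, 1991.

\bibitem{SS}
M.~Stojakovi\'c and T.~Szab\'o.
\newblock Positional games on random graphs.
\newblock {\em Random Structures and Algorithms}, 26:204--223, 2005.

\end{thebibliography}
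\end{document}
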